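\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate,stmaryrd}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\ocI}{\overline{\mathcal I}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\sI}{\mathsf I}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Lie}{Lie}

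\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of the Non-Convex Mirror Theorem]{A Short Proof of the
Mirror Theorem for Non-Convex Complete Intersections in Weighted Projective
Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Janda, Sultani and Zhou that
  determines the genus-zero Gromov--Witten invariants, with admissible
  insertions, of a Calabi--Yau threefold complete intersection in a weighted
  projective stack. No wall-crossing formula or earlier mirror theorem is
  assumed.

  The proof uses the moduli space of quasimaps whose domain carries a vector
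  field. This space is proper because differentiating along the vector field
  turns a quasimap into a stable map. The mirror theorem follows by integrating
  a finite geometric series over it.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the zero locus of a regular section of a vector bundle $E$ on a space
$Y$. The classical proofs of the genus-zero mirror theorem for $X$ transfer the
problem to $Y$ by the quantum Lefschetz principle, which requires $E$ to be
convex. On an orbifold, positive line bundles need not be convex, and the
principle can be false \cite{CGIJJM}.

Janda, Sultani and Zhou \cite{JSZ} proved a mirror theorem without convexity for
Calabi--Yau threefolds in weighted projective stacks. They enlarge the GIT
presentation of $X$, compute the quasimap $I$-function of the new presentation,
and relate it to Gromov--Witten theory through the wall-crossing theorem of
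\cite{Zhou}. Most of the difficulty lies in that last theorem. The purpose of
this paper is to prove their result directly from the foundations of orbifold
Gromov--Witten theory.

\subsection{Summary and Main Results}

Let $X\subset\PP(\vec w)=\PP(w_0,\dots,w_n)$ be a smooth complete intersection
of general hypersurfaces $F_1=\dots=F_{n-3}=0$ of degrees $b_1,\dots,b_{n-3}$,
with $\sum b_j=\sum w_i$. As in \cite{JSZ}, the weights have no common factor
and $X$ lies in no linear subspace, so the generic stabilizer of $X$ is trivial.
Put $w=\lcm(w_0,\dots,w_n)$ and $H=c_1(\cO(1))$. For dual bases $\{T_p\}$,
$\{T^p\}$ of $H^*_{\CR}(X)$, the $J$-function is
\[
  J(\tau,Q,z)=\one+\frac{\tau}{z}+\sum_{e,k\ge0}\frac{Q^e}{k!}\sum_pT_p
  \Big\langle\frac{T^p}{z(z-\psi)},\tau,\dots,\tau\Big\rangle_{0,1+k,e/w},
\]
where $e/w$ is the degree with respect to $H$ and unstable terms are omitted.

Let $\cH\subset H^*_{\CR}(X)$ be the admissible state space, and let
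$\phi_1,\dots,\phi_m$ be the standard basis of its degree $2$ part on the
twisted sectors (Section~\ref{sec:admissible}). Let $I(q_0,\dots,q_m,z)$ be the
extended $I$-function, that is, the hypergeometric series given by \eqref{eq:I}
and \eqref{eq:epsilon}.

\begin{theorem}[{\cite[Theorem~1.1.1]{JSZ}}]\label{thm:main}
  The extended $I$-function has an expansion
  \[
    I=I_0\one+\frac1z\Big(I_{1,H}H+\sum_{a=1}^mI_{1,a}\phi_a\Big)+O(z^{-2})
  \]
  with $I_0,I_{1,H},I_{1,a}\in\QQ\llbracket q_0,\dots,q_m\rrbracket$. The change
  of variables
  \begin{equation}\label{eq:mirror-map}
    Q=q_0\exp\Big(\frac{I_{1,H}}{wI_0}\Big),\qquad t_a=\frac{I_{1,a}}{I_0}
  \end{equation}
  is invertible, and under it
  \begin{equation}\label{eq:mirror}
    \exp\Big(-\frac{I_{1,H}H}{zI_0}\Big)\frac{I}{I_0}
    =J\Big(\sum_{a=1}^mt_a\phi_a,Q,z\Big).
  \end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
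  Every genus-zero Gromov--Witten invariant of $X$ with insertions in $\cH$ can
  be computed from $I$.
\end{corollary}

The proof takes place on the space $A_d$ of genus-zero quasimaps of degree $d$
with one marking $\star$ and a vector field $v$ vanishing twice at $\star$. Base
points are allowed only where $v\neq0$. The group $\CC^*$ scales $v$, with
equivariant parameter $z$. We prove three facts.
\begin{enumerate}[(1)]
\item The space $A_d$ is proper (Proposition~\ref{prop:proper}). Its virtual
  class therefore pushes forward to a \emph{polynomial}
  $\kappa_d\in H^*_{\CR}(X)[z]$.
\item The class $\psi-z$ is represented by the locus of stable maps to $X$ with
  points of the spaces $A_{d'}$ attached (Proposition~\ref{prop:boundary}).
\item For large $M$, the class $(\psi/z)^M$ localizes to a single explicit fixed
  locus, which contributes the $q^d$-coefficient of $zI$
  (Proposition~\ref{prop:fixed}).
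\end{enumerate}
Integrating the identity
\begin{equation}\label{eq:geometric}
  \Big(\frac{\psi}{z}\Big)^M=1+(\psi-z)\sum_{l=0}^{M-1}\frac{\psi^l}{z^{l+1}}
\end{equation}
over $A_d$ then gives $I=J(\kappa,q_0,z)$, where $\kappa=\sum q^d\kappa_d$. The
string and divisor equations turn this into \eqref{eq:mirror}.

\subsection{Related Works}

The statement of Theorem~\ref{thm:main}, the admissible classes, the extended
presentation and the choice of obstruction theory for it are due to \cite{JSZ},
building on the $S$-extended mirror theorem of \cite{CCIT}. We prove the few
properties of them that we need. The evaluation of the fixed locus in (3) is the
usual computation of a quasimap $I$-function, as in \cite{CCK,JSZ}.

Two proofs of the underlying relation between $I$ and $J$ are available. Zhou
\cite{Zhou}, who treats all genera, crosses the walls between the spaces of
$\epsilon$-stable quasimaps one at a time. Each wall needs a master space over an
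iterated blowup of the stack of curves, a proof of its properness, and an
analysis of the boundary terms that the blowups create. Wang \cite{Wang}
constructs two master spaces from root stacks and compares the recursions given
by their localization graph sums. The argument below has no stability parameter,
graph sum or recursion, and the only properness theorem it needs is the one for
twisted stable maps.

The closest work in method is that of Woodward \cite{Woodward}. The space $A_d$
is a version, for a singular target, of his space of affine gauged maps, which
goes back to Ziltener's affine vortices \cite{Ziltener}. The field $v$ is the
inverse of Woodward's scaling form; curves with such vector fields are studied
in \cite{Zahariuc}. The series $\kappa$ corresponds to the value at the origin
of the rotation-equivariant quantum Kirwan map (see also \cite{Gonzalez}), and
the boundary strata in (2) are of the kind used in that theory. The formula
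$I=J(\kappa,q_0,z)$ is the analog of Woodward's localized adiabatic limit
theorem. That theorem concerns quotients of smooth varieties and their twisted
theories, so it does not cover a non-convex $X$. Its proof uses a further
cobordism to a space of Mundet-stable maps, and properness is established by
gauge theory or by the results of \cite{GSW}. The two steps that we have not seen
elsewhere are the proof of properness by jets and the use of
\eqref{eq:geometric} in place of the cobordism.

\subsection*{Plan of the Paper}

Section~\ref{sec:prelim} lists the general results we use, and
Section~\ref{sec:git} sets up the extended presentation. Facts (1) and (2) are
proved in Section~\ref{sec:vector}, and fact (3) in Section~\ref{sec:I}.
Section~\ref{sec:mirror} deduces Theorem~\ref{thm:main}, and
Section~\ref{sec:example} works out an example.

\subsection*{Conventions and Notation}

We work over $\CC$, with rational coefficients in cohomology and Chow groups.
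Curves are connected balanced twisted curves of genus zero, and $\underline C$ is
the coarse curve of $C$. Special points are nodes and markings. As in
\cite{AGV,JSZ}, marking gerbes are not trivialized and $\psi$-classes are those
of the coarse curves. The fractional part of $x$ is $\langle x\rangle$. The
indices $i$, $j$ and $a$ always run over $\{0,\dots,n\}$, $\{1,\dots,n-3\}$ and
$\{1,\dots,m\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chen--Ruan Cohomology}

For $\alpha\in\QQ\cap[0,1)$, let $\PP_\alpha\subset\PP(\vec w)$ be the locus where
$x_i=0$ whenever $\alpha w_i\notin\ZZ$, and let $X_\alpha=X\cap\PP_\alpha$. The
inertia stack is $\cI X=\bigsqcup_\alpha X_\alpha$. The space $H^*_{\CR}(X)$ is
its cohomology, with $H^*(X_\alpha)$ shifted up by twice the age
\[
  \iota_\alpha=\sum_i\langle\alpha w_i\rangle-\sum_j\langle\alpha b_j\rangle .
\]
The pairing is
$(\gamma,\gamma')=\int_{\cI X}\gamma\cup\mathrm{Inv}^*\gamma'$, where
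$\mathrm{Inv}$ exchanges $X_\alpha$ and $X_{\langle-\alpha\rangle}$. Evaluation
maps take values in the rigidified inertia stack $\ocI X$, whose cohomology we
identify with that of $\cI X$ by pullback. The class $H$ acts on each sector by
restriction.

\begin{lemma}\label{lem:sectors}
  A nonempty $X_\alpha$ is cut out transversally in $\PP_\alpha$ by the $F_j$ with
  $\alpha b_j\in\ZZ$. Its age is an integer, positive if $\alpha\ne0$. If
  $\dim X_\alpha>0$, then $\dim X_\alpha$ is odd and the even cohomology of
  $X_\alpha$ is spanned by powers of $H$.
\end{lemma}

\begin{proof}
  The other $F_j$ vanish on $\PP_\alpha$. The differential of $(F_j)$ is
  surjective along $X$, and stays so on taking invariants of
  $\exp(2\pi\sqrt{-1}\alpha)$. This gives transversality. The age is an integer
  because $\sum w_i=\sum b_j$. It is also a sum of $3-\dim X_\alpha$ numbers in
  $(0,1)$. So it is positive for $\alpha\neq0$, and $\dim X_\alpha\ne2$. The last
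  claim is now the Lefschetz theorem for weighted complete intersections
  \cite[Appendix~B]{Dimca}.
\end{proof}

\subsection{Twisted Curves and Virtual Classes}\label{sec:tools}

Besides the basic properties of twisted curves in \cite{AGV}, we use the
following general results.
\begin{enumerate}[(A)]
\item \emph{Curves and stable maps} \cite{AV,Olsson}. The stack $\fM_k$ of
  $k$-marked curves is smooth of dimension $k-3$, and the curves with $e$ nodes
  have codimension $e$. If $\sigma$ is a smoothing parameter of a node of order
  $r$, then $\sigma^r$ is one for the coarse node. If $Y$ is a proper
  Deligne--Mumford stack with projective coarse space, the stack
  $\cK_{0,k}(Y,\beta)$ of twisted stable maps of a fixed degree $\beta$ is a
  proper Deligne--Mumford stack.

\item \emph{Obstruction theories} \cite{HLP,STV}. Let $G\colon V\to E$ be an
  equivariant polynomial map between representations of a torus $T$. On
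  $\fX=[G^{-1}(0)/T]$ consider the complex
  \[
    \TT=\big[\Lie T\otimes\cO\to V\otimes\cO\xrightarrow{dG}E\otimes\cO\big]
  \]
  in degrees $-1,0,1$, which is the tangent complex of the derived zero locus of
  $G$. For any family of curves $\pi$, the stack of maps $f$ from its fibers to
  $\fX$ has a natural obstruction theory $(R\pi_*f^*\TT)^\vee$ relative to the
  base.

\item \emph{Virtual pullback} \cite{Manolache}. A perfect relative obstruction
  theory for a morphism $p$ defines a pullback $p^!$ on Chow groups. It commutes
  with Chern classes and finite pushforward, and is functorial for compatible
  obstruction theories.

\item \emph{Virtual localization} \cite{GP,AKLPR}. On a proper Deligne--Mumford
  stack with a $\CC^*$-equivariant perfect obstruction theory, the virtual
  integral of an equivariant class $\gamma$ is the sum over the fixed components
  $Z$ of $\int_{[Z]^{\vir}}\gamma/e(N^{\vir}_Z)$.

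\item \emph{String and divisor equations} \cite[Theorem~8.3.1]{AGV}. For formal
  parameters $c$ and $h$, they give
  \[
    J(\tau+c\one+hH,Q,z)=e^{(c+hH)/z}J(\tau,Qe^{h/w},z).
  \]
\end{enumerate}

\section{The Extended GIT}\label{sec:git}

\subsection{Admissible State Space}\label{sec:admissible}

For $\Lambda\subset\{i\mid\alpha w_i\in\ZZ\}$, let $X_{\alpha,\Lambda}$ be the
locus in $X_\alpha$ where $x_i=0$ for all $i\in\Lambda$. Let $U_\Lambda$ be the
torus orbit in $\PP_\alpha$ on which exactly these coordinates of $\PP_\alpha$
vanish. The \emph{admissible state space} $\cH$ is spanned by the classes
$H^k\one_{X_\alpha}$ and, when $\dim X_\alpha=0$, the classes
$\one_{X_{\alpha,\Lambda}}$.

The degree $2$ part of $\cH$ on the twisted sectors has the basis
$\phi_a=\one_{X_{\alpha_a,\Lambda_a}}$, where $(\alpha_a,\Lambda_a)$ runs over the
pairs with $\iota_\alpha=1$ and either
\begin{enumerate}[(i)]
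\item $\dim X_\alpha=1$ and $\Lambda=\emptyset$, or
\item $\dim X_\alpha=0$ and $X\cap U_\Lambda\ne\emptyset$.
\end{enumerate}
Indeed, the classes in (ii) are related to the classes of the nonempty strata
$X\cap U_\Lambda$ by a unitriangular matrix.

In case (i) put $\Gamma_a=\emptyset$. In case (ii) let $\Gamma_a$ be the set of
$j$ such that $\alpha_ab_j\in\ZZ$ and $F_j$ vanishes on $U_{\Lambda_a}$. Define
numbers in $[0,1]$ by
\[
  \nu_{ai}=\begin{cases}1&i\in\Lambda_a,\\
    \langle\alpha_aw_i\rangle&i\notin\Lambda_a,\end{cases}
  \qquad
  \eta_{aj}=\begin{cases}1&j\in\Gamma_a,\\
    \langle\alpha_ab_j\rangle&j\notin\Gamma_a.\end{cases}
\]

\begin{lemma}\label{lem:CY}
  We have $\#\Lambda_a=\#\Gamma_a$, and therefore
  $\sum_i\nu_{ai}-\sum_j\eta_{aj}=\iota_{\alpha_a}=1$.
\end{lemma}

\begin{proof}
  Only case (ii) needs an argument. By Lemma~\ref{lem:sectors}, exactly
  $\dim\PP_{\alpha_a}-\#\Gamma_a$ of the $F_j$ are not identically zero on
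  $U_{\Lambda_a}$. A nonzero monomial has no zeros on this orbit, so these $F_j$
  are general members of linear systems without base points there. Their common
  zero locus is nonempty and finite, so their number is
  $\dim U_{\Lambda_a}=\dim\PP_{\alpha_a}-\#\Lambda_a$.
\end{proof}

\subsection{Extension Data}

Let $T=\CC^*\times(\CC^*)^m$ act on the vector space $V$ with coordinates
$x_i,y_a$. The weight of $x_i$ is $(w_i;(\alpha_aw_i-\nu_{ai})_a)$, and the
weight of $y_a$ is the $a$-th standard character of $(\CC^*)^m$. Define
$\tilde F_j$ by replacing each monomial $\prod x_i^{c_i}$ of $F_j$ with
\[
  \prod_ix_i^{c_i}\prod_ay_a^{\sum_ic_i\nu_{ai}-\eta_{aj}}.
\]
The exponent of $y_a$ is an integer, and it exceeds $-1$. For $j\notin\Gamma_a$
this is because $\eta_{aj}<1$. For $j\in\Gamma_a$ the monomial vanishes on
$U_{\Lambda_a}$, so it involves some $x_i$ with $\nu_{ai}>0$. Thus $\tilde F_j$ is
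a polynomial, of weight $(b_j;(\alpha_ab_j-\eta_{aj})_a)$. Set
\[
  \fX=[\{\tilde F_1=\dots=\tilde F_{n-3}=0\}/T].
\]
Using $(\CC^*)^m$ to make all $y_a=1$ identifies the open substack
$\{x\ne0,\ y_1\cdots y_m\neq0\}$ with $X$. The complex $\TT$ of (B) restricts
there to the tangent bundle of $X$. Its determinant on $\fX$ is trivial, by
$\sum w_i=\sum b_j$ and Lemma~\ref{lem:CY}.

\subsection{Curve Classes}

A map $f\colon C\to\fX$ consists of line bundles $L_0,\dots,L_m$, together with
sections $x_i,y_a$ of the associated line bundles that satisfy $\tilde F_j=0$.
Its \emph{degree} $d=(d_0,\dots,d_m)$ is defined by
\[
  d_a=\deg L_a,\qquad d_0=w\Big(\deg L_0+\sum_a\alpha_ad_a\Big).
\]
The line bundles of $x_i$ and of $\tilde F_j$ then have degrees
\[
  \chi_i=\frac{w_id_0}{w}-\sum_a\nu_{ai}d_a,\qquad
  \xi_j=\frac{b_jd_0}{w}-\sum_a\eta_{aj}d_a.
\]

\begin{lemma}\label{lem:effective}
  Let $C$ be a marked curve, and let $f$ be representable and send the special
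  points into $X$. Then the degree of $f$ on each component lies in
  $\ZZ_{\ge0}^{m+1}$. If $f(C)\subset X$, then $d=(w\deg f^*H,0,\dots,0)$.
\end{lemma}

\begin{proof}
  Every component contains a special point, so all $y_a$ and some $x_i$ are
  nonzero on it. For its degree this gives $d_a\ge0$ and $\chi_i\geq0$, hence
  $d_0\ge0$. The $y_a$ trivialize the $L_a$ at the stacky points, so $d_a\in\ZZ$.
  The orders of these points divide $w$, and $w\alpha_a\in\ZZ$, so $d_0\in\ZZ$.
  If $f(C)\subset X$, the $y_a$ trivialize the $L_a$ everywhere.
\end{proof}

\section{Quasimaps with a Vector Field}\label{sec:vector}

\subsection{Curves with a Vector Field}

Let $\fA\to\fM_1$ be the stack of curves $(C,\star)$ together with a section
\[
  v\in H^0(\underline C,\cN),\qquad\cN=\omega_{\underline C}^\vee(-2\star).
\]
It is affine and of finite type over $\fM_1$. We view $v$ as a vector field that
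vanishes at the nodes and vanishes twice at $\star$. The log dualizing sheaf of
$C$ is pulled back from $\underline C$, so $v$ is also a logarithmic vector field
on $C$.

Call a component a \emph{leaf} if it has exactly one special point. The
complement of that point is an affine line.

\begin{lemma}\label{lem:leaves}
  A section $v$ vanishes on every component that is not a leaf. On each leaf it
  is an arbitrary constant multiple of $\partial_s$, where $s$ is an affine
  coordinate.
\end{lemma}

\begin{proof}
  This is clear if $C$ is irreducible. Otherwise, root the dual tree at the
  component containing $\star$. The bundle $\cN$ has negative degree on the root,
  and degree $1-k$ on any other component with $k$ children. Moving away from the
  root, we find that $v$ vanishes on all components with children. What remains
  on each leaf is a vector field vanishing twice at the node.
\end{proof}

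On a leaf, we identify the sections of a line bundle of degree $e\in\QQ$ with
the polynomials in $s$ of degree at most $e$. The value of a section at the
special point is its coefficient of $s^e$, which is zero unless
$e\in\ZZ_{\ge0}$.

\begin{lemma}\label{lem:nabla}
  Let $\pi\colon C\to S$ be a family in $\fA$ and $L$ a line bundle on $C$. There
  is a unique $\cO_S$-linear operator $\nabla_v\colon L\to L$ such that
  $\nabla_v(gu)=v(g)u+g\nabla_vu$ and $\nabla_vu|_\star=0$ for all local sections
  $g$ of $\cO_C$ and $u$ of $L$. On a geometric fiber, $\nabla_v$ is zero on the
  components where $v=0$, and is $d/ds$ on a leaf where $v=\partial_s$.
\end{lemma}

\begin{proof}
  The operators that satisfy the Leibniz rule form a torsor under $\cO_C$. Since
  $R\pi_*\cO_C=\cO_S$, one exists locally on $S$, and it is unique up to adding a
  function on $S$. As $v$ vanishes at $\star$, the map
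  $u\mapsto\nabla_vu|_\star$ is $\cO_C$-linear. So it is multiplication by a
  function on $S$, and exactly one choice makes it zero.

  On a geometric fiber, the components where $v=0$, if there are any, form a
  connected curve containing $\star$. There $\nabla_v$ is $\cO$-linear, hence a
  constant, hence zero. On any other component, $\nabla_v$ and $d/ds$ both
  satisfy the two conditions at its special point, so they agree.
\end{proof}

Let $\delta=v|_\star$. It is a section of $\cN|_\star$, which is the cotangent
line at the marking. Let $\CC^*$ act on $\fA$ by scaling $v$. We choose the sign
of the equivariant parameter $z$ so that $\delta$ is an invariant section of a
line bundle with first Chern class $\psi-z$, where $\psi$ is pulled back from
$\fM_1$.

For $k\ge0$, let $\fD_k$ parametrize objects of $\fA$ with $k$ ordered nodes that
separate subcurves $C_1,\dots,C_k$ from a subcurve $C_0\ni\star$ meeting all of
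them, such that $v|_{C_0}=0$. Let $r_1,\dots,r_k$ be the orders of these nodes.
The forgetful map $\gl\colon\fD_k\to\fA$ is finite. The remaining data of $v$
amount to a vector field on each $C_l$, $l\geq1$, vanishing twice at the chosen
node. So cutting the curve gives an \'etale map \cite[Section~5.1]{AGV}
\begin{equation}\label{eq:cut}
  \fD_k\longrightarrow\fM_{1+k}\times\fA^k .
\end{equation}

\begin{lemma}\label{lem:divisor}
  The stack $\fA$ is a local complete intersection of pure dimension $-1$, and as
  cycles on $\fA$,
  \[
    \operatorname{div}(\delta)=\sum_{k\ge0}\frac1{k!}\,
    \gl_*\big(r_1\cdots r_k[\fD_k]\big).
  \]
\end{lemma}

\begin{proof}
  Locally on $\fM_1$, write $R\pi_*\cN=[E_0\to E_1]$ with $E_0,E_1$ vector
  bundles. Then $\fA$ is the zero locus of a section of $E_1$ on the total space
  of $E_0$. Since $\chi(\cN)=1$, its expected dimension is $-1$. Over the smooth
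  curves, $\fA$ is a line bundle and has this dimension. By
  Lemma~\ref{lem:leaves}, over the curves with $e\ge1$ nodes and $k$ leaves it has
  dimension $-2-e+k\le-2$. This proves the first claim, and shows that the smooth
  curves are dense in $\fA$.

  By the same count, the generic points of $\{\delta=0\}$ are the \emph{combs}: a
  smooth component containing $\star$ on which $v=0$, with $k\geq0$ leaves
  attached, on each of which $v\ne0$. By \eqref{eq:cut}, the generic points of
  $\fD_k$ are reduced, and they are these combs with one of the $k!$ orderings of
  their nodes. It remains to show that $\delta$ has multiplicity $r_1\cdots r_k$
  at a comb.

  A versal family for the coarse comb has a base $S$ with coordinates
  $s_l,\gamma_l$ for $1\le l\le k$, the $s_l$ being distinct. It is the blowup of
  $\PP^1\times S$ along the loci $\{s=s_l,\ \gamma_l=0\}$, marked at $s=\infty$.
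  If $D_l$ are the exceptional divisors, then $\cN\cong\cO(-\sum D_l)$. Hence
  \[
    R\pi_*\cN\simeq\Big[\cO_S\to\bigoplus_l\cO_S/\gamma_l\Big]\simeq
    \big[\cO_S^{1+k}\to\cO_S^k\big],\qquad
    (\delta,v_1,\dots,v_k)\mapsto(\delta-\gamma_lv_l)_l .
  \]
  For the twisted curve we substitute $\gamma_l=\sigma_l^{r_l}$, by (A). So $\fA$
  has the local equations $\delta=\sigma_l^{r_l}v_l$. At a comb the $v_l$ are
  units, and $\{\delta=0\}$ is given by $\sigma_1^{r_1}=\dots=\sigma_k^{r_k}=0$.
\end{proof}

\subsection{Properness}

\begin{definition}\label{def:A}
  For $d\in\ZZ^{m+1}_{\ge0}$, let $A_d$ be the stack of objects $(C,\star,v)$ of
  $\fA$ with a representable map $f\colon C\to\fX$ of degree $d$ such that
  \begin{enumerate}[(a)]
  \item $f$ sends all zeros of the vector field $v$, including the special
    points, into $X$;
  \item every component on which $f$ has degree zero has at least three special
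    points.
  \end{enumerate}
\end{definition}

Both conditions are open. The group $\CC^*$ acts on $A_d$ by scaling $v$, and by
(a) there is an invariant evaluation map $\ev\colon A_d\to\ocI X$ at $\star$.
Every curve has a leaf, so $A_0=\emptyset$ by Lemma~\ref{lem:effective}.

\begin{proposition}\label{prop:proper}
  The stack $A_d$ is a proper Deligne--Mumford stack.
\end{proposition}

\begin{proof}
  Let $N=d_0+\dots+d_m$, and write $u=(x,y)$ for the sections defining $f$. By
  Lemma~\ref{lem:effective}, on any leaf they are polynomials of degree at most
  $N$. Take $N+1$ copies $u^{(0)},\dots,u^{(N)}$ of the coordinates of $V$, and
  let $\cY\subset[V^{N+1}/T]$ be the open substack where
  \[
    (x^{(0)},\dots,x^{(N)})\neq0\qquad\text{and}\qquad
    (y_a^{(0)},\dots,y_a^{(N)})\ne0\quad\text{for all }a.
  \]
  This is a bundle of weighted projective stacks over $(\PP^N)^m$. By (A),
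  $\cK=\cK_{0,1}(\cY,d)$ is a proper Deligne--Mumford stack.

  We claim that setting $u^{(l)}=\nabla_v^lu$ identifies $A_d$ with the closed
  substack of $\cK\times_{\fM_1}\fA$ where
  \begin{equation}\label{eq:jets}
    \tilde F_j(u^{(0)})=0,\qquad\nabla_vu^{(l)}=u^{(l+1)}\quad(0\le l<N).
  \end{equation}
  The data on the two sides are the same, so we only compare the conditions, on
  geometric fibers. At a zero of $v$ we have $u^{(l)}=0$ for $l\ge1$, by
  Lemma~\ref{lem:nabla}. So (a) says exactly that the zeros of $v$ map into
  $\cY$. The remaining points then map into $\cY$ as well, because a nonzero
  polynomial of degree at most $N$ has no zero in common with all of its first
  $N$ derivatives. Representability depends only on the line bundles, and (b) is
  the stability of the map to $\cY$. This proves the claim.

  Thus $A_d\to\cK$ is affine and of finite type, and we check the valuative
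  criterion for it. Take a stable map to $\cY$ over a discrete valuation ring
  with uniformizer $t$, and a vector field $v$ on the generic fiber that
  satisfies \eqref{eq:jets}. On that fiber we also have $\nabla_vu^{(N)}=0$, so
  put $u^{(N+1)}=0$. Let $c\ge0$ be minimal such that $v'=t^cv$ extends to the
  whole family. Then
  \[
    \nabla_{v'}u^{(l)}=t^cu^{(l+1)}\qquad(0\le l\le N).
  \]
  Suppose $c>0$. Then $v'$ is nonzero on some leaf of the geometric closed fiber,
  and on this leaf all the $u^{(l)}$ are constant polynomials. So the stable map
  contracts a component with one special point, which is impossible. Hence $v$
  extends, and \eqref{eq:jets} continues to hold by flatness.
\end{proof}

\subsection{The Virtual Class and its Boundary}

At a point of $A_d$, the map $f$ sends all but finitely many points of $C$ into
$X$. So the cohomology sheaf of $f^*\TT$ in degree $-1$ is a torsion subsheaf of
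a vector bundle, hence zero, and the one in degree $1$ has finite support. It
follows that $R\Gamma(C,f^*\TT)$ lies in degrees $0$ and $1$. Thus (B) gives an
equivariant perfect obstruction theory for $p\colon A_d\to\fA$. Since $\fA$ is a
local complete intersection, it induces an absolute one, with virtual class
\[
  [A_d]^{\vir}=p^![\fA].
\]
Here and below, $\fA$ may be replaced by an invariant open substack of finite
type that contains the image of $p$. By Proposition~\ref{prop:proper}, the
equivariant integrals
\[
  (\kappa_d,\gamma)=\int_{[A_d]^{\vir}}\ev^*\gamma,\qquad\gamma\in H^*_{\CR}(X),
\]
define a polynomial $\kappa_d\in H^*_{\CR}(X)[z]$.

\begin{lemma}\label{lem:kappa}
  We have $\kappa_d\in\QQ z\one\oplus H^2_{\CR}(X)$.
\end{lemma}

\begin{proof}
  The complex $\TT$ has rank $3$ and trivial determinant. By Riemann--Roch
  \cite[Theorem~7.2.1]{AGV}, the part of $A_d$ evaluating to $X_\alpha$ has
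  virtual dimension $-1+3-\iota_\alpha$. So $(\kappa_d,\gamma)$ vanishes for
  $\gamma$ of odd degree, and is a multiple of $z^{c-2}$ for
  $\gamma\in H^{2c}_{\CR}(X)$. Being a polynomial, it vanishes unless $c=2$ or
  $c=3$. The pairing has degree $6$, and $H^0_{\CR}(X)=\QQ\one$.
\end{proof}

\begin{proposition}\label{prop:boundary}
  For $\gamma\in H^*_{\CR}(X)$ and $c\ge0$,
  \[
    \int_{[A_d]^{\vir}}(\psi-z)\,\psi^c\,\ev^*\gamma=
    \sum\frac1{k!}\big\langle\gamma\psi^c,\kappa_{d^1},\dots,\kappa_{d^k}
    \big\rangle_{0,1+k,e/w},
  \]
  where the sum is over $k,e\ge0$ and nonzero
  $d^1,\dots,d^k\in\ZZ_{\geq0}^{m+1}$ with $d=(e,0,\dots,0)+d^1+\dots+d^k$.
\end{proposition}

\begin{proof}
  Applying $p^!$ to Lemma~\ref{lem:divisor} gives
  \[
    (\psi-z)\cap[A_d]^{\vir}=\sum_k\frac1{k!}\,
    \gl_*\big(r_1\cdots r_k\,p^![\fD_k]\big).
  \]
  At a point of $A_d\times_{\fA}\fD_k$ the field $v$ vanishes on $C_0$. So
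  conditions (a) and (b) say that $f|_{C_0}$ is a stable map to $X$ and that each
  other $C_l$ carries a point of some $A_{d^l}$. Maps from the pieces glue when
  their evaluations at the nodes match \cite[Section~5.2]{AGV}. By
  Lemma~\ref{lem:effective}, $A_d\times_\fA\fD_k$ is therefore the pullback of
  \[
    B=\bigsqcup\cK_{0,1+k}(X,e/w)\times A_{d^1}\times\dots\times A_{d^k}
  \]
  along $\Delta=(\mathrm{id},\mathrm{Inv})^k\colon(\ocI X)^k\to(\ocI X)^{2k}$. The
  nodes map into $X$, so the normalization sequence gives an exact triangle
  \[
    R\pi_*f^*\TT\longrightarrow\bigoplus_{l=0}^kR\pi_*(f^*\TT|_{C_l})
    \longrightarrow\bigoplus_{l=1}^k\ev_l^*T_{\ocI X}\xrightarrow{+1}.
  \]
  This is the compatibility of the obstruction theories with $\Delta$, as in the
  splitting axiom \cite[Section~5.3]{AGV}. Since \eqref{eq:cut} is \'etale, (C)
  gives $p^![\fD_k]=\Delta^![B]^{\vir}$.

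  On a sector of order $r$, the map $\cI X\to\ocI X$ has degree $1/r$. So the
  class of the graph of $\mathrm{Inv}$ on $\ocI X$, weighted by $r$, is the tensor
  dual to the pairing. Integrating over $A_{d^l}$ with the factor $r_l$ thus
  inserts $\kappa_{d^l}$ at the $l$-th marking. Finally, $\CC^*$ acts trivially on
  $\cK_{0,1+k}(X,e/w)$, and $\psi$ and $\ev^*\gamma$ are pulled back from this
  factor.
\end{proof}

\section{Extended $I$-function}\label{sec:I}

\subsection{The Series}

Fix $d\in\ZZ^{m+1}_{\ge0}$, and let
$\alpha=\langle\sum_a\alpha_ad_a-d_0/w\rangle=\langle-\deg L_0\rangle$. Then
$\chi_i\equiv-\alpha w_i$ and $\xi_j\equiv-\alpha b_j$ modulo $\ZZ$. Let
$\PP^+_d\subset\PP_\alpha$ be the locus where $x_i=0$ whenever
$\chi_i\notin\ZZ_{\ge0}$, and put
\[
  Z_d=X\cap\PP_d^+\subset X_\alpha.
\]
If a monomial of $F_j$ is nonzero on $\PP_d^+$, the corresponding monomial of
$\tilde F_j$ shows that $\xi_j\in\ZZ_{\ge0}$. So $Z_d$ is the zero locus in
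$\PP_d^+$ of a section of $\bigoplus_{\xi_j\in\ZZ_{\ge0}}\cO(b_j)$. Let
$\epsilon_d\in H^*(X_\alpha)$ be the Poincar\'e dual of its localized Euler class.

For $e\in\QQ$, put
\[
  \Pi(h,e)=\frac{\prod_{0<\rho\le e}(h+\rho z)}{\prod_{e<\rho<0}(h+\rho z)},
\]
where $\rho$ runs over $e+\ZZ$. The \emph{extended $I$-function} is
\begin{equation}\label{eq:I}
  I=\sum_{d\in\ZZ_{\ge0}^{m+1}}q_0^{d_0}\cdots q_m^{d_m}\,\sI_d,\qquad
  \sI_d=\frac1{\prod_ad_a!\,z^{d_a}}\cdot
  \frac{\prod_j\Pi(b_jH,\xi_j)}{\prod_i\Pi(w_iH,\chi_i)}\cdot\epsilon_d .
\end{equation}
Terms with $X_\alpha=\emptyset$ are zero, and $\sI_0=\one$.

\begin{lemma}\label{lem:epsilon}
  Suppose $X_\alpha\neq\emptyset$, and let
  $c=\#\{i\mid\chi_i\in\ZZ_{<0}\}-\#\{j\mid\xi_j\in\ZZ_{<0}\}$. Then $c\ge0$ and
  \begin{equation}\label{eq:epsilon}
    \epsilon_d=\begin{cases}
      \dfrac{\prod_{\chi_i\in\ZZ_{<0}}w_i}{\prod_{\xi_j\in\ZZ_{<0}}b_j}\,
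      H^c\,\one_{X_\alpha}&\text{if }\dim X_\alpha>0,\\[3ex]
      H^c\,\one_{Z_d}&\text{if }\dim X_\alpha=0.
    \end{cases}
  \end{equation}
  In particular, all coefficients of $I$ lie in $\cH$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:sectors}, the expected dimension of $Z_d$ is
  $\dim X_\alpha-c$. If $c<0$, then $Z_d$ would be nonempty of dimension greater
  than $\dim X_\alpha$, which is absurd. If $\dim X_\alpha>0$, then $\epsilon_d$ is
  a multiple of $H^c$. The multiple is determined by pushing forward to
  $\PP_\alpha$, where $\epsilon_d$ and $\one_{X_\alpha}$ become
  \[
    \prod_{\chi_i\in\ZZ_{<0}}w_iH\prod_{\xi_j\in\ZZ_{\ge0}}b_jH
    \qquad\text{and}\qquad\prod_{\xi_j\in\ZZ}b_jH.
  \]
  If $\dim X_\alpha=0$, both sides vanish for $c>0$. For $c=0$, the closed
  substack $Z_d$ of $X_\alpha$ is reduced and has the expected dimension.
\end{proof}

The series \eqref{eq:I} is the one in \cite[Section~4.3]{JSZ}, written in the
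variables of \cite[Section~5.2]{JSZ}. There $\epsilon_d$ appears as the product
of a class $\one_\beta$ with the factors for $\rho=0$.

\subsection{The Fixed Locus}

\begin{proposition}\label{prop:fixed}
  For $d\ne0$, $\gamma\in H^*_{\CR}(X)$ and all sufficiently large $M$,
  \[
    \int_{[A_d]^{\vir}}(\psi/z)^M\,\ev^*\gamma=(z\sI_d,\gamma).
  \]
\end{proposition}

\begin{proof}
  We apply (D). At a fixed point with $\delta=0$, the component containing $\star$,
  together with its special points, is a stable map to $X$. A connected group of
  automorphisms of $(C,\star,f)$ acts trivially on it. So the cotangent line at
  $\star$ has weight zero, and $\psi$ is nilpotent on this part of the fixed
  locus. On the open set $U=\{\delta\neq0\}$ we have $\psi=z$. For large $M$, the
  integral is therefore the contribution of $U^{\CC^*}$ to the integral of
  $\ev^*\gamma$.

  \emph{The fixed locus.} On $U$ the curve is a single leaf with $v\ne0$. By
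  representability, the order $r$ of $\star$ is the denominator of $\deg L_0$. So
  $U$ lies over a copy of $B\GG_a$ in $\fA$, where $\GG_a$ is the group of
  translations. Let $P\to U$ be the $\GG_a$-torsor of coordinates $s$ with
  $v=\partial_s$. The action lifts to $P$ by rescaling $s$. Over $U^{\CC^*}$ it has
  nonzero weight on the fibers, which are affine lines, so it has a unique fixed
  section. Hence $U^{\CC^*}=P^{\CC^*}$.

  The stack $P$ parametrizes, modulo $T$, polynomials $x_i(s)$ and $y_a(s)$ of
  degrees at most $\chi_i$ and $d_a$ that satisfy $\tilde F_j=0$, such that the
  coefficients of $s^{\chi_i}$ and $s^{d_a}$ define a point of $X$. Pass to a
  finite cover of $\CC^*$ and correct the action by a cocharacter of $T$, so that
  it fixes these top coefficients. It then has nonzero weight on all the others.
  The top coefficients have finite stabilizer in $T$, so the fixed locus is where
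  the others vanish. There we may write
  \[
    x_i=c_is^{\chi_i},\qquad y_a=s^{d_a},\qquad[c_0:\dots:c_n]\in\PP_d^+ ,
  \]
  and then $\tilde F_j(x,y)=F_j(c_0,\dots,c_n)s^{\xi_j}$. Thus $U^{\CC^*}=Z_d$. The
  age of $L_0$ at $\star$ is $\langle\deg L_0\rangle$, so $\ev$ is induced by
  $Z_d\subset X_\alpha$ followed by $\mathrm{Inv}$.

  \emph{The weights.} Let $L$ be the line bundle of $x_i$, $y_a$ or $\tilde F_j$.
  Its degree $e$ is $\chi_i$, $d_a$ or $\xi_j$, and its first Chern class $h$ at
  $\star$ is $w_iH$, $0$ or $b_jH$. Compare $L$ with the acyclic bundle of degree
  $-1/r$ by twisting at $\star$ one step at a time. This writes $R\pi_*L$, in
  $K$-theory, as a signed sum of line bundles indexed by $\rho\in e+\ZZ$, with
  first Chern classes $h+\rho\psi=h+\rho z$. Those with $0\le\rho\le e$ occur with
  sign $+$, and those with $e<\rho<0$ with sign $-$. The virtual tangent complex
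  of $U$ has two further terms, both with sign $-$. One is $\Lie T$, of weight
  zero. The other is $\Lie\GG_a=\pi_*\cN\cong\cN|_\star$, with first Chern class
  $z$.

  The fixed part consists of $\Lie T$ and the terms with $\rho=0$, that is, the
  top coefficients of the $x_i$, $y_a$ and $\tilde F_j$. This is the standard
  obstruction theory of the zero locus $Z_d\subset\PP_d^+$, whose virtual class
  gives $\epsilon_d$. The remaining terms give
  \[
    \frac1{e(N^{\vir})}=\frac z{\prod_ad_a!\,z^{d_a}}\cdot
    \frac{\prod_j\Pi(b_jH,\xi_j)}{\prod_i\Pi(w_iH,\chi_i)}.\qedhere
  \]
\end{proof}

\section{Mirror Theorem}\label{sec:mirror}

\subsection{The Mirror Formula}

Put $\kappa=\sum_{d\neq0}q_0^{d_0}\cdots q_m^{d_m}\kappa_d$.

\begin{theorem}\label{thm:IJ}
  We have $I=J(\kappa,q_0,z)$, where the correlators are extended linearly over
  $\QQ[z]\llbracket q_0,\dots,q_m\rrbracket$.
\end{theorem}

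\begin{proof}
  Both sides have constant term $\one$. For $d\ne0$ and large $M$, multiply
  \eqref{eq:geometric} by $\ev^*\gamma$ and integrate over $[A_d]^{\vir}$. By
  Propositions~\ref{prop:fixed} and~\ref{prop:boundary}, the result is
  \[
    (z\sI_d,\gamma)=(\kappa_d,\gamma)+\sum\frac1{k!}
    \Big\langle\frac{\gamma}{z-\psi},\kappa_{d^1},\dots,\kappa_{d^k}
    \Big\rangle_{0,1+k,e/w}.
  \]
  The right side is the $q^d$-coefficient of $(zJ(\kappa,q_0,z),\gamma)$.
\end{proof}

By Lemmas~\ref{lem:kappa} and~\ref{lem:sectors}, we can write
$\kappa=zg\one+hH+\bt$. Here $g$, $h$ and $\bt$ are power series in
$q_0,\dots,q_m$ without constant term, the first two with rational coefficients
and the last with coefficients of degree $2$ on the twisted sectors.
Theorem~\ref{thm:IJ} and (E) give
\begin{equation}\label{eq:final}
  I=e^ge^{hH/z}J(\bt,q_0e^{h/w},z)
   =e^g\Big(\one+\frac{hH+\bt}{z}\Big)+O(z^{-2}).
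\end{equation}
The coefficients of $I$ are admissible, so $\bt=\sum_at_a\phi_a$ for some power
series $t_a$. Thus $I$ has the expansion claimed in Theorem~\ref{thm:main}, with
\[
  I_0=e^g,\qquad I_{1,H}=hI_0,\qquad I_{1,a}=t_aI_0,
\]
and the first equality in \eqref{eq:final} is \eqref{eq:mirror}.

\subsection{Invertibility of the Mirror Map}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
  Let $d$ be the exponent of the monomial $q_a$, where $a\geq1$. Then
  $\alpha=\alpha_a$, and $\chi_i=-\nu_{ai}$ and $\xi_j=-\eta_{aj}$ lie in $[-1,0]$.
  So every factor $\Pi$ in \eqref{eq:I} equals $1$, and
  $Z_d=X_{\alpha_a,\Lambda_a}$. Moreover $c=\#\Lambda_a-\#\Gamma_a=0$ by
  Lemma~\ref{lem:CY}. Hence $\sI_d=\phi_a/z$. Modulo terms of order two,
  \eqref{eq:mirror-map} therefore reads
  \[
    Q\equiv q_0,\qquad t_a\equiv q_a+\lambda_aq_0
  \]
  for some $\lambda_a\in\QQ$. This linear map is unipotent, so
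  \eqref{eq:mirror-map} is invertible.
\end{proof}

\begin{remark}
  The $\lambda_a$ can be nonzero, so the Jacobian need not be the identity. For
  the octic in $\PP(1,1,2,2,2)$, formula \eqref{eq:I} gives
  $t_1\equiv q_1+96q_0$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  Give $\psi$ degree $2$. The insertions of a nonzero $k$-point invariant have
  total degree $2k$. By linearity, we may assume that either one of them is
  $\one$, or each is one of $\psi\one$, $H$ and the $\phi_a$. The string, dilaton
  and divisor equations remove $\one$, $\psi\one$ and $H$. The exception is a
  three-point invariant of degree zero, which is then a classical integral.

  This leaves the invariants whose insertions are all among the $\phi_a$. They are
  coefficients of $J(\sum t_a\phi_a,Q,z)$; if there is no insertion, first add $H$
  by the divisor equation. Theorem~\ref{thm:main} computes each such coefficient
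  from finitely many terms of $I$.
\end{proof}

\section{An Example}\label{sec:example}

We check the normalizations on the non-convex hypersurface
$X_7\subset\PP(1,1,1,1,3)$. Here $w=3$, $m=1$ and $\phi=\phi_1=\one_{X_{1/3}}$.
The class dual to $\phi$ is $3\phi'$, where $\phi'=\one_{X_{2/3}}$. We have
\[
  \chi_0=\dots=\chi_3=\frac{d_0-d_1}3,\qquad\chi_4=d_0,\qquad
  \xi_1=\frac{7d_0-d_1}3,
\]
and \eqref{eq:I} gives
\[
  \sI_{(1,0)}=\frac{84\phi'}{z^2},\quad\sI_{(0,1)}=\frac\phi z,\quad
  \sI_{(0,2)}=\frac{\phi'}{2z^2},\quad\sI_{(0,4)}=-\frac{\phi}{648z},\quad
  \sI_{(0,5)}=-\frac{\phi'}{405z^2}.
\]
The first term yields $\langle\phi\rangle_{0,1,1/3}=28$. At $q_0=0$ we have
$I_0=1$, $I_{1,H}=0$ and $t_1=q_1-q_1^4/648+\cdots$. The coefficient of
$\phi'/z^2$ in \eqref{eq:mirror} is then $t_1^2/2-t_1^5/1080+\cdots$, so
\[
  \langle\phi,\phi,\phi\rangle_{0,3,0}=\frac13,\qquad
  \langle\phi,\dots,\phi\rangle_{0,6,0}=-\frac1{27}.
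\]
These three values agree with \cite[Section~6.1]{JSZ}.

\end{document}
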